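\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\Om{\Omega}
\def\calB{\mathcal B}
\def\calF{\mathcal F}
\def\calH{\mathcal H}
\def\calK{\mathcal K}
\def\calL{\mathcal L}
\def\calN{\mathcal N}
\def\calS{\mathcal S}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Growing spheres with paralyzing obstacles:\\ all intensities, and the frozen limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Green spheres grow at unit speed around the points of a Poisson process in $\R^d$, $d\ge2$, and merge on contact. A second Poisson process, of intensity $\la$, consists of red obstacles. A green cluster that touches anything red turns red and stops growing. Van den Berg, Peres, Sidoravicius and Vares asked whether this continuum process exists and how large its clusters are. We answer their questions for every $\la>0$. The process exists and is unique, and both the green clusters and the territories of the obstacles have exponential tails.

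We then let $\la\downarrow0$. The process converges to a frozen percolation process in which a cluster of spheres stops growing when it becomes unbounded. Aldous' frozen percolation does not exist on the square lattice. In contrast, this process exists and is unique in every dimension, for every locally finite set of centres. Its cluster sizes have a heavy tail, although no parameter is tuned.
\end{abstract}

\noindent{\it 2020 MSC:} primary 60K35, secondary 60D05, 82B43.

\noindent{\it Key words and phrases:} Growth process, continuum percolation, frozen percolation, self-organized criticality.

\section{Introduction}

\subsection{Description of the model and the main problems}

A \emph{configuration} $\zeta$ consists of two disjoint locally finite subsets of $\R^d$, the \emph{sources} $\zeta_G$ and the \emph{obstacles} $\zeta_R$. Points of either kind are called \emph{centres}. Obstacles are red and do not grow. Around each source a green ball grows at unit speed, and balls that meet belong to the same cluster from then on. When a green cluster touches a red ball or an obstacle, the whole cluster instantly turns red and stops growing. In the random model, $d\ge2$, and $\zeta_G$ and $\zeta_R$ are independent Poisson processes of intensities $1$ and $\la\ge0$.

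This is model (iii) of van den Berg, Peres, Sidoravicius and Vares \cite[Section 1.4]{BPSV}, two of whom learned of it from E.~J.~Neves. That paper analyses a lattice version, assuming that few sites are vacant, and leaves the continuum model open.

The process is specified by the times $r(x)\in[0,\infty]$ at which the centres are paralyzed, with $r=0$ on obstacles. Writing $B(y,u)$ for the closed ball, the region covered at time $t$ is
\[
Z_t=\bigcup_{y\in\zeta_G\cup\zeta_R}B\big(y,\,t\wedge r(y)\big).
\]
A centre $y$ is \emph{red} at time $t$ if $r(y)\le t$, and \emph{green} otherwise. We call $r$ an \emph{evolution} if for every $t>0$:
\begin{itemize}
\item all centres in a connected component of $Z_t$ have the same colour;
\item a bounded component of $Z_t$ is red only if it contains an obstacle.
\end{itemize}
These rules leave open the colour of an unbounded component without obstacles. An evolution is \emph{frozen} if all unbounded components are red.

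For a source $x$ and finite $t\le r(x)$, let $C_g(x,t)$ be the set of sources joined to $x$ by a path with steps of length at most $2t$, all of whose points have paralysis time $r(x)$. For $t<r(x)$ this is the green cluster of $x$ at time $t$. The set $C_g(x)=C_g(x,r(x))$ is the cluster at the moment it is paralyzed. The \emph{territory} $D(w)$ of an obstacle $w$ is the set of sources in its component of the final region $Z_\infty$. We consider four questions, of which the first three are those of \cite{BPSV}.

\begin{itemize}
\item{\bf 1.} Is there an evolution, and is it unique? Paralysis crosses a cluster of any size in no time, and rules of this kind can be inconsistent. Aldous \cite{A} constructed, on the binary tree, a process in which infinite clusters freeze. Benjamini and Schramm showed that it does not exist on $\mathbb Z^2$ (see \cite{BT}), and its existence on $\mathbb Z^d$, $d\ge3$, is open (see \cite{RSY}).

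\item{\bf 2.} Is $C_g(x)$ finite, and does its size have an exponential tail? The method of \cite{BPSV} needs obstacles to be frequent enough to stop a branching exploration. It gives nothing when they are rare compared with the vacant space.

\item{\bf 3.} Does every red component contain exactly one obstacle, and do territories have exponential tails?

\item{\bf 4.} What happens as $\la\downarrow0$? On planar lattices \emph{without} vacant sites, \cite[Theorem 1.2]{BPSV} shows that the cluster converges to a pond of invasion percolation, whose tail is that of a critical cluster (see \cite{BJV,DSV} for refinements). That proof uses monotonicity in the obstacles, which fails in our model. Related limits can degenerate: in planar frozen percolation with a large volume threshold, a given vertex is unlikely ever to freeze \cite{BKN}.
\end{itemize}

Subsection 1.2 states our answers, Subsection 1.3 describes the method, and Subsection 1.4 discusses related models. Section 2 treats arbitrary configurations. Section 3 proves the main estimate, which is applied to $\la>0$ in Section 4 and to $\la\downarrow0$ in Section 5.

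\subsection{Statement of the main results}

We write $\#A$ for cardinality and $|A|$ for Lebesgue measure. Under $P^0$ a source is added at the origin, and under $P^\bullet$ an obstacle is added there.

\begin{thm}\label{pos}
Let $d\ge2$ and $\la>0$. There are $c,C>0$ such that the following hold for all $n\ge1$.

(a) Almost surely there is exactly one evolution. With probability at least $1-Ce^{-cn}$, its paralysis times in $B(0,1)$ are the same as for every finite configuration that agrees with $\zeta$ in $B(0,n)$.

(b) Almost surely every source is paralyzed at a finite time, and every component of $Z_\infty$ is bounded and contains exactly one obstacle.

(c) $P^0(\#C_g(0)\ge n)\le Ce^{-cn}$ and $P^\bullet(\#D(0)\ge n)\le Ce^{-cn}$. The same bounds hold for the diameters, and for the volumes covered by the corresponding balls.
\end{thm}

The next theorem, which involves no randomness, constructs the limit process.

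\begin{thm}\label{det}
Every configuration, with or without obstacles, has exactly one frozen evolution. It depends measurably on the configuration and commutes with isometries.
\end{thm}

Let $r_\la$ be the frozen evolution of the Poisson model, with the same sources for all $\la\ge0$, and let $C_g^\la$ denote its clusters. For $\la>0$ it is the evolution of Theorem \ref{pos}. For $\la=0$ there are no obstacles, and a cluster stops growing exactly when it becomes part of an unbounded component.

We compare it with the \emph{free model}, in which all balls have radius $t$. Let $\calK_t$ be the set of sources in the free component of the origin. Put $\theta(t)=P^0(\#\calK_t=\infty)$ and $t_c=\inf\{t:\theta(t)>0\}\in(0,\infty)$.

\begin{thm}\label{zero}
Let $d\ge2$.

(a) As $\la\downarrow0$, $r_\la(0)\to r_0(0)$ in $P^0$-probability, and for every $n$,
\[
P^0\big(\diam C^\la_g(0)\ge n\big)\longrightarrow f(n):=P^0\big(\diam C_g^0(0)\ge n\big).
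\]

(b) Almost surely $t_c\le r_0(0)<\infty$, and for all $t\ge t_c$,
\[
\theta\Big(\frac{t+t_c}2\Big)\le P^0\big(r_0(0)\le t\big)\le\theta(t).
\]

(c) For $t_c<t'<t''<\infty$ there are $\la_0,c,C>0$ such that, for all $\la\in[0,\la_0]$ and $n\ge1$,
\[
P^0\Big(r_\la(0)\ge t',\ \diam C_g^\la\big(0,r_\la(0)\wedge t''\big)\ge n\Big)\le C\exp\big(-cn^{1/(d+2)}\big).
\]

(d) We have $f(n)\ge P^0(\diam\calK_{t_c}\ge n)\ge cn^{1-d}$ for $n\ge 1$, and $f(n)\to\theta(t_c)$ as $n\to\infty$. If $\theta(t_c)=0$, then almost surely every cluster of the limit process is finite and is paralyzed by exactly one cluster that froze earlier. Iterating this relation gives an infinite sequence of clusters whose paralysis times decrease to $t_c$.
\end{thm}

\noindent{\bf Remarks.} (a) By part (b), the red density of the limit has the same critical exponent as $\theta$, in any dimension where that exponent exists. By (c) and (d), the clusters are heavy-tailed, and the heavy tail comes entirely from times near $t_c$. This is the self-organized criticality of ponds in invasion percolation.

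(b) The equality $\theta(t_c)=0$ is known for $d=2$ \cite{Ale}. Its analogue for Bernoulli bond percolation was recently proved in every dimension $d\ge2$ \cite{O}. Neither result is used below.

(c) We do not prove a matching upper bound on $f(n)$ in terms of $\calK_{t_c}$, and we do not treat the lattice model.

\subsection{Description of the model in terms of escape paths. Autonomous regions}

An \emph{escape path} from a source $x$ is a sequence $x=x_0,x_1,\dots$ of distinct centres which is either an infinite sequence of sources, or stops at its first obstacle. Given any function $r\ge0$ on the centres, put
\[
c_r(x,y)=\max\big\{|x-y|/2,\ |x-y|-r(y)\big\}.
\]
Thus $c_r(x,y)\le t$ if and only if $|x-y|\le t+(t\wedge r(y))$. In words, $c_r(x,y)$ is the time at which the ball of $x$, if still growing, reaches that of $y$. Define $\Phi r=0$ on obstacles, and for a source $x$,
\[
\Phi r(x)=\inf_{(x_k)}\ \sup_k\ c_r(x_k,x_{k+1}),
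\]
where the infimum is over escape paths from $x$. A finite infimum is attained, by local finiteness and a diagonal argument. We will see that the frozen evolution is the unique fixed point of $\Phi$.

\begin{example}\rm
Put sources at $1$ and $4$ on a line, and an obstacle at $0$. The paralysis times are $1$ and $2$. With another obstacle at $1/2$ they become $1/2$ and $5/2$. So an additional obstacle can delay paralysis.
\end{example}

Our main estimate, Proposition \ref{key}, says that the sources still green at a given time form a strictly subcritical system wherever red centres occur with positive density, however small. In a time interval of length $\ep$, a cluster with $m$ sources is killed with intensity at least $\beta\ep m$, for some small $\beta>0$. It can gain new neighbours with intensity of order $\ep m$, which may be much larger. The point is that almost all these neighbours are small: \emph{large} neighbours appear with intensity at most $\eta\ep m$, for any prescribed $\eta>0$.

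For $\la>0$ this lets us cut time into finitely many windows. In each window the dynamics splits into small regions that evolve independently of each other, like the autonomous regions of \cite{BPSV}.

\subsection{Some related models}

In the lilypond model of H\"aggstr\"om and Meester \cite{HM}, a ball stops at its first contact with any other ball. Heveling and Last \cite{HL} proved that it is well defined for every locally finite set. Our proof of Theorem \ref{det} adapts their idea of successive approximation. Other stopped germ-grain models are studied in \cite{CDL}. In these models clusters do not merge, so the difficulty addressed in Section 3 does not arise.

In Aldous' process a finite cluster can never join a frozen one, whereas here it grows until it does. Theorem \ref{det} therefore does not decide his problem on $\mathbb Z^d$. Aldous' process on the binary tree is not a function of its underlying random variables \cite{RST}, while ours is. If paralysis did not delay later contacts, the limit would be described by the wired minimal spanning forest \cite{LPS}, and existence would be immediate.

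Several other ideas below have known sources. The rarity of contacts between large clusters goes back to Aizenman, Kesten and Newman \cite{AKN}, and the use of random marks to express it to Hutchcroft \cite{H}. Conditioning on the region reached from outside follows Duminil-Copin and Tassion \cite{DT}. Our lower bound on the killing intensity is a pattern theorem in the spirit of Kesten \cite{Ke}. Lemma \ref{ubiq} contains a greedy lattice animal estimate of the kind in \cite{CGGK}.

\section{Proofs for arbitrary configurations}

\subsection{Proof of Theorem \ref{det}}

Let $\delta>0$. We say that $r$ and $r'$ \emph{$\delta$-differ} at $y$ if $r(y)+\delta<r'(y)$ or $r'(y)+\delta<r(y)$. The basic observation is that
\begin{equation}\label{flip}
c_r(x,y)\le t,\quad c_{r'}(x,y)>t+\delta\quad\Longrightarrow\quad r'(y)+\delta<t\wedge r(y).
\end{equation}
Indeed, $|x-y|\le2t$, so the second inequality gives $r'(y)+\delta<|x-y|-t$, and the first gives $|x-y|-t\le t\wedge r(y)$.

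Let $\tau_\delta(r,r')$ be the infimum of $r(y)\wedge r'(y)$ over the centres $y$ at which $r$ and $r'$ $\delta$-differ. Suppose that $\Phi r(x)=t$ and $\Phi r'(x)>t+\delta$. Some step of an optimal escape path for $r$ then satisfies the hypothesis of \eqref{flip}. Hence
\begin{equation}\label{contr}
\tau_\delta(\Phi r,\Phi r')\ge\tau_\delta(r,r')+\delta.
\end{equation}
Put $\|r-r'\|_t=\sup_y|t\wedge r(y)-t\wedge r'(y)|$. The bound $\|r-r'\|_t\le\delta$ is equivalent to $\tau_\delta(r,r')\ge t-\delta$. So \eqref{contr} gives, for all $r$ and $r'$,
\begin{equation}\label{rate}
\|\Phi r-\Phi r'\|_t\le\|r-r'\|_t,\qquad \|\Phi^nr-\Phi^nr'\|_t\le t/n.
\end{equation}
Thus the iterates $\Phi^nr$ converge in every $\|\cdot\|_t$, and their limit is the unique fixed point of $\Phi$. Starting from $r\equiv0$ shows that it is measurable and commutes with isometries.

It remains to identify frozen evolutions with fixed points. In any evolution, induction on $k$ gives:
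\begin{equation}\label{green}
\begin{gathered}
\text{if $x_0$ is green at time $t$ and $c_r(x_k,x_{k+1})\le t$ for all $k<n$,}\\
\text{then $x_0,\dots,x_n$ lie in one green component of $Z_t$.}
\end{gathered}
\end{equation}
Let $r$ be a frozen evolution. Its green components are bounded and contain no obstacle, so by \eqref{green}, $\Phi r(x)\le t$ implies $r(x)\le t$. If $r(x)\le t$, the component of $x$ in $Z_t$ contains an escape path of touching balls, and so $\Phi r(x)\le t$. Hence $r=\Phi r$.

Conversely, let $r=\Phi r$. As just noted, if the component of a source $x$ in $Z_t$ is unbounded or contains an obstacle, then $r(x)\le t$. Now suppose $r(x)<\infty$, and take an optimal escape path from $x$. Every centre on it has $r\le r(x)$. Follow it until the first centre with $r<r(x)$, if there is one. Restart from there with an optimal path for that centre, and so on. This produces an escape path along which
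\begin{equation}\label{desc}
r(x_{k+1})\le r(x_k)\quad\text{and}\quad |x_k-x_{k+1}|\le r(x_k)+r(x_{k+1}).
\end{equation}
We call it a \emph{descending path}. For $t\ge r(x)$ it lies in the component of $x$ in $Z_t$, which is therefore unbounded or contains an obstacle. So $r$ is a frozen evolution. \qed

\medskip
The same proof gives \emph{uniqueness up to time $s$}. If $r$ obeys the rules of a frozen evolution for all $t\le s$, then $\|r-\Phi r\|_s=0$. By \eqref{rate}, $r$ has the same balls, and hence the same colours, as the frozen evolution at all times $t\le s$.

\subsection{General properties of the frozen evolution}

Fix $s>0$ and put
\[
\calB_s=\bigcup_{y:\,r(y)\le s}B\big(y,s+r(y)\big),\qquad\calS_s=\R^d\setminus\calB_s.
\]

\begin{lem}\label{insert}
A source $x$ added to $\zeta$ is green at time $s$ if and only if $x\in\calS_s(\zeta)$. In that case it does not change the evolution of the other centres up to time $s$.
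\end{lem}

\begin{proof}
If $x\in\calS_s(\zeta)$, add a green ball around $x$ to the evolution of $\zeta$. Up to time $s$ it meets nothing red, and it joins finitely many bounded green components. The rules therefore still hold up to time $s$. Conversely, if $x$ is green at time $s$, then deleting it only splits a bounded green component, and again the rules hold up to time $s$. Apply uniqueness up to time $s$.
\end{proof}

We use the Mecke equation, and the fact that it characterizes the Poisson process \cite[Theorems 4.1 and 4.4]{LP}. They give the following principle. Suppose a rule selects a part $\mathcal R(X)$ of a Poisson process $X$, and that $\mathcal R(X)$ determines a region $\calS(X)$. Suppose that an added point $x$ is unselected exactly when $x\in\calS(X)$, and that it then leaves $\mathcal R$ unchanged. Then, given $\mathcal R$, the unselected points form a Poisson process on $\calS$. Indeed, for the set $\gamma$ of unselected points the Mecke equation reads
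\[
E\sum_{x\in\gamma}F(x,\gamma\setminus\{x\},\mathcal R)=E\int_{\calS}F(x,\gamma,\mathcal R)\,dx.
\]
Let $\calF_s$ be generated by the obstacles and by the sources that are red at time $s$, with their paralysis times. Lemma \ref{insert} and this principle give:

\begin{lem}\label{markov}
Given $\calF_s$, the sources that are green at time $s$ form a Poisson process of intensity $1$ on $\calS_s$.
\end{lem}

Let $t=r(x)<\infty$. A \emph{contact} of $C_g(x)$ is a pair $(u,v)$ with $u\in C_g(x)$, $r(v)<t$ and $|u-v|\le t+r(v)$. Equality must hold here, since otherwise $u$ would be red before time $t$. A finite cluster has a contact, as one sees by following a descending path.

\begin{lem}\label{ties}
For every $\la\ge0$, almost surely every cluster $C_g(x)$ has at most one contact. If it has one, no two of its sources are at distance exactly $2r(x)$.
\end{lem}

\begin{proof}
By Lemma \ref{insert}, deleting a source $z\in C_g(x)$ does not change the paralysis times that are smaller than $t=r(x)$.

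Suppose $(z,v)$ and $(u',v')$ are distinct contacts. Then $|z-v|-r(v)=|u'-v'|-r(v')$. If $u'\ne z$, this puts $z$ on a sphere. If $u'=z$, it puts $z$ on a level set of $|\cdot-v|-|\cdot-v'|$, which is a null set because $d\ge2$.

Suppose instead that $(u,v)$ is a contact and $|y-z|=2t$, with $y,z\in C_g(x)$. We may assume $z\ne u$. Then $z$ lies on the sphere around $y$ of radius $2(|u-v|-r(v))$.

In all cases $z$ lies in a countable union of null sets determined by the configuration without $z$. By the Mecke equation there is almost surely no such source.
\end{proof}

Finally, let $Q_0$ be a unit cube. If $\mathcal E$ is a translation-covariant property of a source, the Mecke equation and the Cauchy--Schwarz inequality give
\begin{equation}\label{palm}
P^0(0\text{ has }\mathcal E)\le\sqrt2\,P(\text{some source in $Q_0$ has }\mathcal E)^{1/2}.
\end{equation}
In the other direction, the probability on the right is at most the one on the left. The same holds for obstacles, with constants depending on $\la$. We pass between $P$, $P^0$ and $P^\bullet$ in this way without further comment.

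\section{Green clusters near the red region}

Fix $0<s_0\le T$ and $R\ge2T+4$. Tile $\R^d$ by cubes of side $R$, called \emph{blocks}, so that $Q_0$ lies in one block $b_0$. An \emph{animal} is a finite set of blocks containing $b_0$ that is $*$-connected, meaning connected when blocks sharing a point are adjacent. There are at most $C^m$ animals with $m$ blocks.

A block is \emph{poisoned} at time $s$ if the concentric cube of side $3R$ contains a centre that is red at time $s$. Let $\calN(s,m)$ be the event that some animal with at least $m$ blocks has more than half of its blocks unpoisoned at time $s$. Put
\[
V(s,\ep)=\bigcup_{x:\,r(x)>s+\ep}B(x,s+2\ep).
\]

\begin{prop}\label{key}
For every sufficiently small $\ep>0$, depending on $d,s_0,T,R$, there are $c,C>0$ with the following property. For all $\la\ge0$, $s\in[s_0,T]$ and $L\ge1$, the probability that some source in $Q_0$ with $r>s+\ep$ lies in a component of $V(s,\ep)$ of diameter at least $L$ is at most
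\[
Ce^{-cL}+P\big(\calN(s,cL)\big).
\]
\end{prop}

\subsection{Pieces and chains}

Throughout this section $s\in[s_0,T]$, $a=2s$ and $\ep\le\min(1,s_0/16)$. Constants depend only on $d,s_0,T$ unless we say otherwise. We write $A^{+u}$ for the union of the balls $B(y,u)$, $y\in A$.

A set $\Om$ is \emph{admissible} if its complement is the union of a locally finite family of closed balls with radii at least $s_0$. The set $\calS_s$ is admissible. If $\Om$ is admissible and $A$ is finite, then $\Om\setminus A^{+a}$ is admissible.

\begin{lem}\label{shell}
Let $\calB$ be the complement of an admissible set, $0<u\le s_0$ and $0<\rho\le s_0/2$. If $F\subset\calB^{+u}\setminus\calB$ and $G\supset F^{+(u+\rho)}$ are measurable, then
\[
|F|\le4^{d-1}\,\frac u\rho\,|G\cap\calB|.
\]
In particular, $|(\calB^{+u}\setminus\calB)\cap A^{+(2a+4)}|\le Cu\,\#A$ for every finite $A$.
\end{lem}

\begin{proof}
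Write $\calB=\bigcup_iB(w_i,r_i)$. Assign each $y\in\calB^{+u}$ to the least index $i$ that minimizes $|y-w_i|-r_i$. The resulting cell of $i$ is star-shaped about $w_i$.

Consider a ray from $w_i$ that meets $F$ inside this cell. It does so at distances in $(r_i,r_i+u]$. Its part at distances in $[r_i-\rho,r_i]$ lies in the same cell and in $G\cap\calB$. Integrate in polar coordinates and sum over $i$. For the last assertion take $\rho=s_0/2$.
\end{proof}

The \emph{pieces} of a set of points are its components when points within distance $a$ are joined. A finite set $A\ni z$ is a \emph{chain from $z$} if its pieces can be ordered as $K_1,\dots,K_j$ with $z\in K_1$ and $\dist(K_i,K_{i+1})\le a+4\ep$. The \emph{shell} of a finite piece $K$ is
\[
H(K)=K^{+(a+4\ep)}\setminus K^{+a}.
\]
Choose $C_0$ so that an annulus with radii $a$ and $a+4\ep$ has volume at most $C_0\ep$. Then $|H(K)|\le C_0\ep\,\#K$.

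Let $X$ be a Poisson process with bounded intensity function $\phi$, and let $z\in\R^d$. By the Mecke equation, the finite unions of pieces of $X\cup\{z\}$ that contain $z$ have intensity measure
\begin{equation}\label{nu}
\nu_z^\phi(dA)=\exp\Big(-\int_{A^{+a}}\phi\Big)\,\frac1{k!}\prod_{i=1}^k\phi(y_i)\,dy_i,\qquad A=\{z,y_1,\dots,y_k\}.
\end{equation}
Its restriction to sets with one piece is the law of the piece of $z$, on the event that this piece is finite. So this restriction has mass at most $1$.

Now let $\phi=1_\Om$, let $K=K(z,\Om)$ be the piece of $z$, and put $m=\#K$. Comparing \eqref{nu} for the intensities $1_\Om$ and $(1+g)1_\Om$, where $g\ge-1$ is bounded, gives
\begin{equation}\label{tilt}
E\Big[\prod_{y\in K\setminus\{z\}}(1+g(y))\,\exp\Big(-\int_{K^{+a}\cap\Om}g\Big);\ m<\infty\Big]\le1.
\end{equation}
Given a finite $K$, the remaining points form a Poisson process on $\Om'=\Om\setminus K^{+a}$.

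\subsection{Counting chains}

For an integer $M$, put $q(y,\Om)=P(\#K(y,\Om)\ge M)$. The next lemma says that a large piece has few opportunities to join other large pieces.

\begin{lem}\label{few}
For every $\eta>0$ there are $M_0,c,\ep_0>0$ such that, for all $M\ge M_0$, $n\ge M_0$ and $\ep\le\ep_0$, all admissible $\Om$ and all $z\in\Om$,
\[
P\Big(\#K=n,\ \int_{H(K)\cap\Om}q(y,\Om')\,dy>\eta\ep n\Big)\le3e^{-cn}.
\]
\end{lem}

\begin{proof}
Mark each Poisson point independently with probability $v^2$, where $v\le1/2$ will be chosen later. Let $I$ be the union of the pieces, other than $K$, that contain a mark. For finite $K$ put
\[
U=|K^{+a}\cap\Om|\le Cm,\qquad Y=E\big[\,|K^{+a}\cap\Om\cap I^{+a}|\ \big|\ K\big].
\]

\smallskip\noindent{\it Step 1: $Y$ is small.} Let $I_0$ be the union of the marked pieces of the process without $z$. By the principle in Subsection 2.2, given $I_0$ the other points form a Poisson process of intensity $1-v^2$ on $\Om\setminus I_0^{+a}$. The piece $K$ has no mark exactly when $z\notin I_0^{+a}$. In that case $I=I_0$, and $K$ is the piece of $z$ in this smaller process. Changing its intensity from $1-v^2$ to $1+v$, as in \eqref{tilt}, gives
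\[
E\Big[\Big(\frac{1+v}{1-v^2}\Big)^{m-1}e^{-(v+v^2)|(K^{+a}\cap\Om)\setminus I^{+a}|};\ m<\infty,\ K\text{ has no mark}\Big]\le1.
\]
Given $K$, the absence of marks in $K$ has probability $(1-v^2)^{m-1}$ and is independent of $I$. So by Jensen's inequality,
\[
E\big[(1+v)^{m-1}e^{-(v+v^2)(U-Y)};\ m<\infty\big]\le1.
\]
Also, \eqref{tilt} with $g=-v$ gives $E[(1-v)^{m-1}e^{vU};\,m<\infty]\le1$. By the Cauchy--Schwarz inequality,
\[
E\big[(1-v^2)^{(m-1)/2}e^{-v^2U/2}e^{vY/2};\ m<\infty\big]\le1.
\]
Hence for every $\xi>0$,
\begin{equation}\label{akn}
P(\#K=n,\ Y\ge\xi n)\le\exp\big(Cv^2n-v\xi n/2\big).
\end{equation}

\smallskip\noindent{\it Step 2: little of the shell is close to the boundary of $\Om$.} Let $4\ep\le\rho\le s_0/2$. Put $\calB=\R^d\setminus\Om$ and $N=\calB^{+2\rho}\setminus\calB$, and define
\[
g(y)=\frac{|N\cap H(\{y\})|}{C_0\ep}\in[0,1].
\]
Then $|N\cap H(K)|\le C_0\ep\sum_{y\in K}g(y)$. By Fubini's theorem and Lemma \ref{shell},
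\[
\int_{K^{+a}}g\le|N\cap K^{+(2a+4\ep)}|\le C\rho m.
\]
Since $1+g\ge2^g$, \eqref{tilt} gives, for every $\eta'>0$,
\begin{equation}\label{tight}
P\Big(\#K=n,\ \sum_{y\in K}g(y)\ge\eta'n\Big)\le2\cdot2^{-\eta'n}e^{C\rho n}.
\end{equation}

\smallskip\noindent{\it Step 3: the rest of the shell.} A point $y$ is within distance $a$ of at most $3^d$ pieces. Let $M\ge1+3^dv^{-2}$. If the piece of $y$ has at least $M$ points, then $y$ is within distance $a$ of a piece with at least $v^{-2}$ points. Such a piece contains a mark with probability more than $1/2$. Therefore, for $y\in\Om'$,
\[
q(y,\Om')\le2P(y\in I^{+a}\mid K)\le2P(y\in I^{+(a-2\rho)}\mid K)+C\rho.
\]
The last term bounds the probability of a Poisson point in an annulus of width $2\rho$ around $y$.

Let $F=(H(K)\setminus\calB^{+2\rho})\cap I^{+(a-2\rho)}$. Then $F^{+2\rho}\subset\Om\cap I^{+a}$. Applying Lemma \ref{shell} to the union of balls $K^{+a}$, with $u=4\ep$, gives
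\[
|F|\le C(\ep/\rho)\,|K^{+a}\cap\Om\cap I^{+a}|.
\]
Altogether,
\[
\int_{H(K)\cap\Om}q(y,\Om')\,dy\le C'\ep\Big(\sum_{y\in K}g(y)+\rho m+\frac Y\rho\Big).
\]
Put $\eta'=\eta/(3C')$. Choose $\rho\le\eta'$ so small that \eqref{tight} decays exponentially. Then choose $v$ so small that \eqref{akn} decays exponentially for $\xi=\eta'\rho$. These choices determine $M_0$, $c$ and $\ep_0$.
\end{proof}

\begin{lem}\label{count}
In the following integrals, $A$ ranges over the chains from $z$.

(i) If $0\le\phi\le2$, then $\int e^{-2C_0\ep\#A}\,\nu_z^\phi(dA)\le1$.

(ii) For every $\beta>0$ there are $\ep_0,C_\beta>0$ such that, for all $\ep\le\ep_0$, all admissible $\Om$ and all $z\in\Om$,
\[
\int e^{-\beta\ep\#A}\,\nu_z^{1_\Om}(dA)\le C_\beta.
\]
\end{lem}

\begin{proof}
Let $W_j(z,\phi)$ be the integral of $e^{-\beta\ep\#A}$ over chains with at most $j$ pieces, so that $W_0=0$. Condition on the first piece $K$, and apply the Mecke equation to a point of the second piece in $H(K)$. This gives
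\begin{equation}\label{rec}
W_{j+1}(z,\phi)\le E\Big[e^{-\beta\ep m}\Big(1+\int_{H(K)}W_j(y,\phi')\,\phi(y)\,dy\Big);\ m<\infty\Big],
\end{equation}
where $\phi'$ is the restriction of $\phi$ to the complement of $K^{+a}$. For $\beta=2C_0$, induction gives $W_j\le1$, because $1+2C_0\ep m\le e^{2C_0\ep m}$. This proves (i).

For (ii), put $b=2+4C_0/\beta$ and apply Lemma \ref{few} with $\eta=\beta/2$. Choose $M\ge M_0$ so large, and then $\ep_0\le1$ so small, that
\[
\sum_{n\ge M}3e^{-cn}\big(1+(2+b)C_0n\big)\le\tfrac12,\qquad(2+b)C_0M\ep_0\le\tfrac12.
\]
We show by induction on $j$ that, for all admissible $\Om$ and all $z\in\Om$,
\[
W_j(z,1_\Om)\le2+b\,q(z,\Om).
\]
Split the expectation in \eqref{rec} into three parts. Pieces with $m<M$ contribute at most $1+(2+b)C_0M\ep\le3/2$. Pieces with $m\ge M$ that are exceptional in the sense of Lemma \ref{few} contribute at most $1/2$. For the remaining pieces with $m\ge M$, the integrand is at most
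\[
e^{-\beta\ep m}\big(1+(2C_0+b\eta)\ep m\big)\le1+\frac{2C_0+b\eta}\beta=b.
\]
So they contribute at most $b\,q(z,\Om)$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Write $\calB=\calB_s$ and $\calS=\calS_s$. Put $h(y)=\dist(y,\calB)$ and $\calL=\calB^{+\ep}\setminus\calB$. The pieces of the set of sources green at time $s$ are the green clusters at that time, so they are finite. A source in $\calL$ is red by time $s+\ep$, and so is its entire piece.

From now on, a \emph{chain} is a union of these pieces that is a chain from some source in $Q_0$. We may assume that $L$ is large. On the event in the proposition there is a path of sources with $r>s+\ep$, with steps at most $a+4\ep$, from $Q_0$ to distance at least $L/3$. List the pieces it visits and erase loops. This gives a chain $A$ with
\begin{equation}\label{goal}
A\cap\calL=\emptyset,\qquad\diam A\ge L/3.
\end{equation}
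The blocks visited by $A$ form an animal with at least $c_1L$ blocks, where $c_1=c_1(R)>0$. In particular $n:=\#A\ge c_1L$.

We need two bounds, each valid simultaneously for all chains with $n$ points.

\smallskip\noindent{\it Crowding.} For every $\xi>0$ there is $\kappa(\xi)$, depending also on $R$, such that the following holds with probability at least $1-e^{-n}$. Every chain with $n$ points has at most $\xi n$ points in blocks that contain more than $\kappa(\xi)$ sources. Indeed, such a chain lies in an animal with $n$ blocks. If $N$ is the number of sources in a block, the failure probability is at most
\[
C^ne^{-\gamma\xi n}\big(Ee^{\gamma N1\{N>\kappa\}}\big)^n,
\]
and we choose first $\gamma$ and then $\kappa$ large. We call the other points \emph{uncrowded}. No point of $\R^d$ is within distance $a$ of more than $3^d\kappa(\xi)$ uncrowded points.

\smallskip\noindent{\it Points and volume.} Let $G\subset\calS$ be an $\calF_s$-measurable region, let $\alpha>0$, and suppose $2C_0\ep\le\alpha/14$. With probability at least $1-3e^{-\alpha n/14}$, every chain $A$ with $n$ points satisfies
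\begin{align}
|A^{+a}\cap G|\ge\alpha n&\ \Longrightarrow\ \#(A\cap G)\ge\alpha n/2,\label{vp}\\
\#(A\cap G)\ge\alpha n&\ \Longrightarrow\ |A^{+a}\cap G|\ge\alpha n/4.\label{pv}
\end{align}
To see this, condition on $\calF_s$ and use Lemma \ref{markov}. Halving the intensity on $G$ multiplies the density \eqref{nu} of a chain that violates \eqref{vp} by at least $e^{\alpha n(1-\log2)/2}\ge e^{\alpha n/7}$. Doubling it multiplies the density of a chain that violates \eqref{pv} by at least $\frac12e^{\alpha n(\log2-1/4)}\ge\frac12e^{\alpha n/7}$. By Lemma \ref{count}(i), the expected number of violating chains is at most $3e^{2C_0\ep n-\alpha n/7}$.

\smallskip
We apply these two bounds a fixed finite number of times, with constants that depend only on $d,s_0,T,R$. For small $\ep$, they hold for all $n\ge c_1L$ outside an event of probability $Ce^{-cL}$. We discard that event and $\calN(s,c_1L)$, and show that every chain $A$ satisfying \eqref{goal} has
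\begin{equation}\label{kill}
|A^{+a}\cap\calL|\ge2\beta\ep n,
\end{equation}
where $\beta>0$ does not depend on $\ep$.

Put $h_k=ks_0/2$, and choose $k_0\ge2$ with $h_{k_0}\ge3R\sqrt d$. The chain visits at least $n/(2\kappa(1/2))$ blocks, and at least half of the blocks it visits are poisoned. So at least $\alpha_{k_0}n$ of its points have $h\le h_{k_0}$, where $\alpha_{k_0}=1/(4\kappa(1/2))$.

Suppose that at least $\alpha_{k+1}n$ points of $A$ have $h\le h_{k+1}$, where $k\ge2$. We claim that at least $\alpha_kn$ points have $h\le h_k$, for a suitable $\alpha_k>0$. This is clear if half of the given points already satisfy $h\le h_k$. Otherwise, by crowding with $\xi=\alpha_{k+1}/4$, at least $\alpha_{k+1}n/4$ uncrowded points $y$ have $h_k<h(y)\le h_{k+1}$. From each such $y$, move a distance $3s_0/4$ towards a nearest point of $\calB$. The ball of radius $s_0/8$ around the point reached lies in $B(y,a)\cap\{0<h\le h_k\}$. These balls have bounded overlap, so $|A^{+a}\cap\{0<h\le h_k\}|\ge\alpha'n$ for a constant $\alpha'>0$. The claim follows from \eqref{vp}.

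By downward induction, at least $\alpha_2n$ points have $h\le s_0$. By Lemma \ref{shell},
\[
|A^{+a}\cap\{0<h\le\rho\}|\le C\rho n.
\]
Fix $\rho\le s_0$ with $C\rho<\alpha_2/8$. By \eqref{pv}, fewer than $\alpha_2n/2$ points have $h\le\rho$. So at least $\alpha_2n/4$ uncrowded points $y$ satisfy $\rho<h(y)\le s_0$.

For such a point $y$, the set $\calB$ contains a ball of radius $s_0$ whose centre is within distance $2s_0$ of $y$. Hence the rays from $y$ in a cone of half-angle $\pi/6$ first meet $\calB$ at a distance between $\rho$ and $2s_0\le a$. On each of them, the last stretch of length $\ep$ before $\calB$ lies in $\calL$. For $\ep\le\rho/2$ this gives $|B(y,a)\cap\calL|\ge c\rho^{d-1}\ep$. Summing over $y$, with bounded overlap, proves \eqref{kill}.

Finally, $\Om=\calS\setminus\calL$ is admissible. On sets $A$ disjoint from $\calL$, formula \eqref{nu} gives
\[
\nu_z^{1_\calS}(dA)=e^{-|A^{+a}\cap\calL|}\,\nu_z^{1_\Om}(dA).
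\]
By Lemmas \ref{markov} and \ref{count}(ii), the expected number of chains that satisfy \eqref{goal} and \eqref{kill} is therefore at most $C_\beta e^{-\beta\ep c_1L}$. \qed

\section{Proof for the case $\la>0$}

\subsection{Time windows}

We use exponential decay in the subcritical free model \cite[Section 10.1]{P}: for $t<t_c$,
\begin{equation}\label{sub}
P^0(\diam\calK_t\ge n)\le Ce^{-cn}.
\end{equation}
In this section constants may depend on $\la$. Put $s_0=t_c/4$.

For $T\ge s_0$, tile $\R^d$ by cubes of diameter $T/2$. Let $V^*$ be the union of the balls of radius $2T$ around the centres of those cubes that contain no obstacle. A ball of radius at least $T$ with no obstacle in its interior is a union of such balls of radius exactly $T$, and each of these lies in $V^*$. Fix $T$ so large that, by a Peierls argument, the diameters of the components of $V^*$ have exponential tails.

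Next fix $R\ge2T+4$ so large that
\[
P(\calN(s,m))\le\sum_{k\ge m}(2C)^ke^{-\la R^dk/2}\le e^{-m}\qquad\text{for all }s\text{ and }m\ge1.
\]
Take $\ep$ as in Proposition \ref{key}. Put $t_0=0$ and $t_j=s_0+j\ep$ for $1\le j\le J$, where $J\ge1$ is the first index with $t_J\ge T$. Put $t_{J+1}=\infty$, and define
\[
V_j=\bigcup_{x:\,r(x)>t_j}B(x,t_{j+1})\quad(0\le j<J),\qquad V_J=V^*.
\]
The ball of a source that is green at time $t_j$ stays in $V_j$ until time $t_{j+1}$. For $j=J$ this holds because its interior never contains an obstacle.

Let $\calH(L,\ell)$ be the property that every component of $V_0,\dots,V_J$ meeting $B(0,L)$ has diameter at most $\ell$. We use \eqref{sub} for $j=0$, Proposition \ref{key} with $s=t_j-\ep$ for $0<j<J$, and the choice of $T$ for $j=J$. With a union bound, for $L\ge1$,
\begin{equation}\label{Hbound}
P\big(\calH(L,\ell)\text{ fails}\big)\le CL^de^{-c\ell}.
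\end{equation}
In particular, almost surely all these components are bounded.

\subsection{Autonomous regions}

Put $k_*=4(J+1)$.

\begin{lem}\label{auto}
Let $\ell\ge4T+4$ and $L>k_*\ell$. Suppose that $\zeta$ satisfies $\calH(L,\ell)$ and that $\zeta'$ agrees with $\zeta$ in $B(0,L)$. Then their frozen evolutions $r$ and $r'$ agree in $B(0,L-k_*\ell)$, and $\zeta'$ satisfies $\calH(L-k_*\ell,\ell)$.
\end{lem}

\begin{proof}
Put $L_j=L-4j\ell$. Assume inductively that radii and colours agree up to time $t_j$ at all centres in $B(0,L_j)$. Then the same balls of $V_j$ and $V_j'$ meet $B(0,L_j-2\ell)$. So $V_j$ and $V_j'$ have the same components meeting $B(0,L_{j+1})$.

Let $\Gamma$ be such a component, and consider the finitely many sources in $\Gamma$ that are green at time $t_j$. Suppose that one of them has $r(x)\ne r'(x)$ with $u=r(x)\wedge r'(x)\le t_{j+1}$. Choose $x$ so that $u$ is minimal. By symmetry we may assume $u=r(x)$.

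There is an escape path of touching balls from $x$ in $Z_u$. It stays in $\Gamma$ until it reaches a centre $y$ that was already red at time $t_j$. It must reach one, since $\Gamma$ is bounded. The centre $y$ lies in $B(0,L_j)$, so it is red with the same radius in both evolutions. By the minimality of $u$, the earlier balls of the path also have the same radii at time $u$ in both. Hence $r'(x)\le u$, a contradiction. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{pos}}

{\it Proof of part (a).} The frozen evolution $r$ exists by Theorem \ref{det}. Let $r'$ be any evolution, and suppose that it agrees with $r$ up to time $t_j$. Consider a component of its covered region at a finite time in $(t_j,t_{j+1}]$. If the component contains a centre that was red at time $t_j$, it is red. Otherwise it lies in $V_j$ and is bounded. So $r'$ obeys the frozen rules up to time $t_{j+1}$, and agrees with $r$ up to that time. By induction, $r'=r$.

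The locality statement follows from Lemma \ref{auto} and \eqref{Hbound}, with $L=n$ and $\ell=n/(2k_*)$.

\smallskip\noindent{\it Proof of part (b).} We have $r(x)\le\dist(x,\zeta_R)<\infty$. Along a descending path \eqref{desc}, the sources with $r\in(t_j,t_{j+1}]$ are consecutive, and their final balls lie in one component of $V_j$. So every descending path is finite and ends at an obstacle, and every cluster $C_g(x)$ is finite.

By Lemma \ref{ties}, each cluster has exactly one contact. Following contacts leads from each cluster to an obstacle. If two final balls touch, then either they belong to the same cluster, or they form the contact of the later one. So the obstacle reached is constant on each component of $Z_\infty$, and the component contains no other obstacle.

Every ball of the component is joined to that obstacle through at most one component of each $V_j$. Consequently,
\begin{equation}\label{small}
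\begin{gathered}
\text{if $\calH(2k_*\ell,\ell)$ holds, every component of $Z_\infty$ meeting $B(0,k_*\ell)$}\\
\text{has diameter at most $k_*\ell$.}
\end{gathered}
\end{equation}
In particular all components are bounded.

\smallskip\noindent{\it Proof of part (c).} We use a block argument, as in the proof of \cite[Theorem 1.1(d)]{BPSV}. Call the origin \emph{good} if the restriction of $\zeta$ to $B(0,4k_*\ell)$ satisfies $\calH(3k_*\ell,\ell)$. Define good points of $\ell\mathbb Z^d$ by translation. These events have a range of dependence that is bounded in units of $\ell$.

By Lemma \ref{auto}, the origin is good whenever $\zeta$ satisfies $\calH(4k_*\ell,\ell)$. So it is good with probability tending to $1$ as $\ell\to\infty$. Applying Lemma \ref{auto} in the other direction shows that, if the origin is good, then $\zeta$ satisfies $\calH(2k_*\ell,\ell)$.

Tile $\R^d$ by cubes of side $\ell$ with corners in $\ell\mathbb Z^d$, and assume, as we may by enlarging $k_*$, that $k_*\ge\sqrt d$. By \eqref{small}, a component of $Z_\infty$ of diameter more than $k_*\ell$ meets only cubes with no good corner. These cubes form a $*$-connected set. For a fixed large $\ell$, a Peierls argument shows that the number of cubes met by a component that intersects $Q_0$ has an exponential tail.

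This bounds its diameter and its volume. For small $\xi>0$, the probability that some $*$-connected set of at most $\xi n$ cubes meeting $Q_0$ contains $n$ sources is at most $Ce^{-cn}$. So the number of its sources also has an exponential tail. Each $C_g(x)$ and each $D(w)$ lies in one component, and \eqref{palm} finishes the proof. \qed

\section{Proof for the case $\la\downarrow0$}

\subsection{The red region after time $t_c$}

The next lemma rules out the degeneration mentioned in Question 4. It uses local uniqueness in the supercritical free model (\cite{PP}; see \cite[Proposition 10.13]{P}), in the following form. Let $t>t_c$, and join the sources in a cube of side $3R$ that are within distance $2t$. With probability tending to $1$ as $R\to\infty$, some component crosses the cube in every coordinate direction, and no other component has diameter at least $R/2$.

\begin{lem}\label{ubiq}
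Let $s_0>t_c$. For every sufficiently large $R$ there are $\la_0,c,C>0$ such that, for all $\la\in[0,\la_0]$, $s\ge s_0$ and $m\ge1$,
\[
P(\calN(s,m))\le C\exp\big(-cm^{1/(d+2)}\big).
\]
\end{lem}

\begin{proof}
Choose $t_-<t_c<t_+$ with $2t_+\le s_0+t_-$. For a block, let $Q_3$ and $Q_5$ be the concentric cubes of sides $3R$ and $5R$. Call the block \emph{good} if:
\begin{itemize}
\item local uniqueness holds in $Q_3$ with $t=t_+$;
\item $Q_5$ contains no path of sources with steps at most $2t_-$ and diameter at least $R/2$;
\item $Q_5$ contains no obstacle.
\end{itemize}
By local uniqueness and \eqref{sub}, a block is good with probability as close to $1$ as we wish, provided that first $R$ is large and then $\la_0$ is small.

For a good block, every source in $Q_3$ has $r>t_-$, since it has no escape path with steps at most $2t_-$. The crossing components of two good blocks that share a face intersect, by uniqueness. Suppose that a block lies in an infinite face-connected set of good blocks. Then its cube $Q_3$ contains the start of an infinite path of sources with $r>t_-$ and steps at most $s_0+t_-$. Each step has $c_r\le s_0$, so these sources are red at time $s_0$. Such a block is therefore poisoned at all times $s\ge s_0$.

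Measure distances between blocks in the supremum norm, in units of $R$. Let $E_k(b)$ be the event that some $*$-connected set of $k$ bad blocks lies within distance $k$ of $b$. The exterior boundary of a finite face-connected set is $*$-connected \cite{T}. So every unpoisoned block $b$ satisfies $E_k(b)$ for some $k\ge1$. We have $P(E_k(b))\le p^k$, where $p$ is as small as we wish. The events $E_k(b)$ are independent for blocks at mutual distances more than $6k$.

Suppose that an animal with $n$ blocks has more than $n/2$ unpoisoned blocks. Then for some $k$, at least $n/(4k^2)$ of its blocks satisfy $E_k$. Among them we can choose $j=\lceil c_0n/k^{d+2}\rceil$ blocks at mutual distances more than $6k$, where $c_0=c_0(d)$.

List these $j$ blocks in the order of a depth-first tour of a spanning tree of the animal. Starting from $b_0$, the increments have total length at most $2n$. There are at most $(Cn/j)^{dj}$ such lists. So for given $n$ and $k$, and small $p$, the probability is at most
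\[
\big(Ck^{d(d+2)}p^k\big)^j\le e^{-2kj}.
\]
Since $kj\ge\max(k,c_0n/k^{d+1})\ge cn^{1/(d+2)}$, we can sum over $k\ge1$ and $n\ge m$.
\end{proof}

\subsection{Proof of Theorem \ref{zero}}

{\it Proof of part (b).} Let $\la=0$. If $r_0(x)\le t$, there is an infinite path from $x$ with steps at most $2t$. This gives the upper bound. It also shows that almost surely $r_0\ge t_c$ at all sources. Hence for $t\ge t_c$, every step of length at most $t+t_c$ has $c_{r_0}\le t$. This gives the lower bound. Since $\theta(t)\to1$ as $t\to\infty$, $r_0(0)$ is finite.

\smallskip\noindent{\it Proof of part (c).} Take $s_0\in(t_c,t')$ and $T=t''$. Choose $R$ and $\la_0$ by Lemma \ref{ubiq}, and then $\ep<t'-s_0$ by Proposition \ref{key}. Finitely many intervals $(s+\ep,s+2\ep]$, with $s\in[s_0,T]$, cover $[t',t'']$. If $t=r_\la(x)\wedge t''$ lies in such an interval, then $C_g^\la(x,t)$ lies in one component of $V(s,\ep)$. Apply Proposition \ref{key}, Lemma \ref{ubiq} and \eqref{palm}.

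\smallskip\noindent{\it Proof of part (d).} Sources whose balls touch at time $t_c$ have the same paralysis time, so $C_g^0(0)\supset\calK_{t_c}$. This gives the first inequality.

The second inequality is a standard fact about the free model, and we recall the argument. Consider the probability that a path with steps at most $2t$ leads from $B(0,n)$ to the outside of $B(0,2n)$. If at $t=t_c$ it were below a small dimensional constant for some large $n$, the same would hold for some $t>t_c$. A Peierls argument would then give $\theta(t)=0$, which is false. A crossing path contains a source within distance $2t_c$ of the inner sphere. So the expected number of such sources whose free cluster has diameter at least $n-2t_c$ is bounded below. This gives the bound $cn^{1-d}$.

If $r_0(0)=t_c$, then $\calK_{t_c}$ is infinite, and so is $C_g^0(0)$. By part (b), this has probability $\theta(t_c)$. If $r_0(0)>t_c$, the cluster is almost surely finite by part (c). Hence $f(n)\to\theta(t_c)$.

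Suppose $\theta(t_c)=0$. Then all clusters are finite, and each has exactly one contact by Lemma \ref{ties}. Since there are no obstacles, following contacts gives an infinite sequence of clusters. Their paralysis times decrease strictly to some $t^*\ge t_c$. If $t^*>t_c$, then all but finitely many of them lie in one component of $V(s,\ep)$, where $s>t_c$ and $\ep$ are rational, $t^*\in(s+\ep,s+2\ep)$, and $\ep$ is small enough for Proposition \ref{key}. These components are almost surely bounded, by Proposition \ref{key} and Lemma \ref{ubiq}. So $t^*=t_c$.

\smallskip\noindent{\it Proof of part (a).} Fix $\delta>0$. Call a source $y$ \emph{$k$-bad} if $r_\la$ and $r_0$ $\delta$-differ at $y$ and $r_\la(y)\wedge r_0(y)<k\delta$. We show by induction on $k$ that, for every bounded set $G$,
\begin{equation}\label{ind}
P(G\text{ contains a $k$-bad source})\to0\qquad(\la\downarrow0).
\end{equation}
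This is trivial for $k=0$. Assume it for $k$, and fix $n$. With probability tending to $1$, there is no obstacle and no $k$-bad source within distance $2n(k+1)\delta$ of $G$. Assume this, and suppose that $x\in G$ is $(k+1)$-bad.

Name the two evolutions $r$ and $r'$ so that $t=r(x)<(k+1)\delta$ and $r'(x)>t+\delta$. The first $n$ steps of an optimal escape path for $r$ have length at most $2t$, so they visit only sources. Each of these steps has $c_{r'}\le t+\delta$, since otherwise its endpoint would be $k$-bad by \eqref{flip}. By \eqref{green}, the green cluster of $x$ for $r'$ at time $t+\delta$ has more than $n$ sources.

There are two cases. If $t\le t_c-\delta/2$, these sources lie in one cluster of the free model at the subcritical radius $t_c-\delta/2$. Otherwise $t+\delta\in[t_c+\delta/2,(k+2)\delta]$, and part (c) applies. In both cases, the probability that such a source $x\in G$ exists tends to $0$ as $n\to\infty$, uniformly in small $\la$. This proves \eqref{ind}. Since $r_0$ is finite, $r_\la\to r_0$ in probability at all sources in any bounded set, also under $P^0$.

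It remains to treat the clusters. Put $t=r_0(0)$. Almost surely $C_g^0(0)$ is connected by steps of length strictly less than $2t$. For $t>t_c$ this is Lemma \ref{ties}, and for $t=t_c$ it holds because no two sources are at distance $2t_c$.

Consider such a step, from $y$ to $z$. With probability tending to $1$, both $r_\la(y)$ and $r_\la(z)$ exceed $|y-z|/2$. The two balls then meet while green, and the two sources belong to the same cluster. So each finite subset of $C_g^0(0)$ lies in $C_g^\la(0)$ with probability tending to $1$. This settles the case where $C_g^0(0)$ is infinite.

Suppose that $C_g^0(0)$ is finite. Each other source $y$ within distance $2t+1$ of it either has $r_0(y)\ne t$, or is at distance more than $2t$ from it. There are finitely many such $y$, and both conditions persist under small changes of the paralysis times. So $C_g^\la(0)=C_g^0(0)$ with probability tending to $1$. The convergence to $f(n)$ follows. \qed

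\end{document}
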